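# A short proof of the boundedness of numerically trivial automorphisms of threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Varieties are complex and projective. For a smooth variety $X$, let $\operatorname{Aut}_{\mathbb Q}(X)$ be the group of automorphisms acting trivially on $H^*(X,\mathbb Q)$. We give a short proof of the main theorem of Jiang, Liu and Zhao [JLZ, Theorem 1.2].

**Theorem A.** *There is a constant $M$ such that $|\operatorname{Aut}_{\mathbb Q}(X)|\le M$ for every smooth threefold $X$ of general type that has $q(X)\ge 3$ or has a Gorenstein minimal model.*

The same argument gives the sharp bound of [JLZ, Theorem 1.3], with an improvement when $q\ge4$.

**Theorem B.** *Let $X$ be a smooth threefold of general type and maximal Albanese dimension. Then $|\operatorname{Aut}_{\mathbb Q}(X)|\le4$. If $q(X)\ge4$, then $|\operatorname{Aut}_{\mathbb Q}(X)|\le 2$.*

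### Previous work

Cai [Ca] proved boundedness for surfaces of general type. Zhao [Z] treated Gorenstein minimal threefolds of maximal Albanese dimension and constructed examples with group $(\mathbb Z/2)^2$.

The only proof of Theorem A that I know is the one in [JLZ]. It has two main parts.

- In maximal Albanese dimension it uses two classifications: that of threefolds with $\chi(\omega_X)=0$ [CDJ], and that of eventual paracanonical maps of threefolds [J].
- In the Gorenstein case it proves a Noether inequality for log canonical pairs, using the log minimal model program, an extension theorem and lower bounds for log volumes. It then invokes boundedness of threefolds of bounded volume.

It also uses Beauville's analysis of canonical maps of surfaces [Be].

### What is new

None of these results is needed here. Two direct arguments replace them.

- **A Bézout count** (Lemma 1) handles surfaces and Gorenstein threefolds together. It uses no quotient pair and no case division by the dimension of the canonical image.
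- **A Galois-theoretic count** (Lemma 3) replaces both classifications. The group freely permutes the positive terms of an expression $(1-\gamma_1)(1-\gamma_2)(1-\gamma_3)$, and there are at most four such terms.

The two short reductions, Lemmas 2 and 4, follow ideas of [JLZ] and are proved in full. The constant $M$ is explicit but very large. For $q\ge3$, [JLZ] obtain a much smaller constant from numerical bounds for surfaces, and those bounds could equally be inserted in Lemma 2.

Theorems A and B are proved in §§2–5. Section 6 contains two complements that are not needed for them. The first shows that a further assertion of [JLZ, Theorem 1.3], that a group of order four must be $(\mathbb Z/2)^2$, is false. The second recovers the bounds of the more technical [JLZ, Theorem 1.4].

### Results used

Besides textbook material, the proof uses three general results.

**(F1)** A surface of general type satisfies $\operatorname{vol}(X)\le9\chi(\mathcal O_X)$. A threefold of general type with a Gorenstein minimal model satisfies $\operatorname{vol}(X)\le72\chi(\omega_X)$ [Mi]. In both cases $|5K_X|$ defines a birational map ([Bo], [CCZ, Theorem 1.1]). Any fixed multiple would serve in place of $5$.

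**(F2)** Let $f\colon X\to A$ be a morphism from a smooth variety to an abelian variety. A direct summand of $f_*\omega_X$ with no nonzero global section is a direct sum of sheaves $p^*\mathcal F\otimes Q$. Here $p\colon A\to A/K$ is the quotient by a *nonzero* abelian subvariety, $\mathcal F$ is coherent, and $Q$ is a torsion line bundle.

This is the Chen–Jiang decomposition ([CJ], [PPS, Theorem A]; see [V] for a proof without Hodge modules). The decomposition passes to direct summands [LPS, Proposition 3.6]. Terms with $K=0$ do not occur, because a nonzero M-regular sheaf has a nonzero section [PP].

We apply (F2) when a finite group $G$ acts on $X$ over $A$ and acts trivially on $H^0(K_X)$. The summand is then the *non-invariant part* $(f_*\omega_X)^-$, the kernel of averaging over $G$.

**(F3)** If $X$ is a smooth threefold of general type and $K_X$ is not nef, then $X$ has an extremal contraction. It is either the blow-up of a smooth curve in a smooth threefold, or it contracts a plane or an irreducible quadric to a point [Mo].

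We also use two standard facts. A variety of general type has a finite birational automorphism group. Each component of a general fibre of a morphism from such a variety is a point or is of general type.

## 2. A Bézout count

Put $\delta=6^3\cdot72\cdot5$ and $M=\delta^{(\delta+3)^2}$.

**Lemma 1.** *Let $X$ be smooth of general type. Assume that $X$ is a surface, or a threefold with $q(X)\le2$ and a Gorenstein minimal model. If $G\subset\operatorname{Aut}(X)$ acts trivially on $H^0(K_X)$, then $|G|\le M$.*

*Proof.* Let $n=\dim X$. By (F1), $\operatorname{vol}(X)\le72(p_g+1)$; for threefolds we use $\chi(\omega_X)\le p_g+q-1$.

Let $\psi$ be the $5$-canonical map and $\varphi\colon X\dashrightarrow Z$ the canonical map onto its image. Take $Z$ to be a point if $p_g\le1$. Put $d=\dim Z$. Since $Z$ is nondegenerate,
$$\deg Z\ge\max(1,p_g-3)\ge (p_g+1)/5 .$$

Resolve both maps on a smooth model $X'$. Let $H$ and $P$ be the pull-backs of the hyperplane classes under $\psi$ and $\varphi$, and let $F$ be a general fibre of $X'\to Z$. The classes $H$ and $P$ are nef, and $6K_{X'}-H-P$ is $\mathbb Q$-effective. Hence
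$$\deg Z\cdot(H^{n-d}\cdot F)=H^{n-d}P^d\le(H+P)^n\le6^n\operatorname{vol}(X).$$
Thus $\psi(F)$ has degree at most $\delta$.

The group $G$ acts linearly on the $5$-canonical space. It preserves $\psi(F)$, because $\varphi$ is $G$-invariant. Let $V$ be a component of $\psi(F)$. Its stabilizer $G_V$ has index at most $\delta$ in $G$. Since $F$ is general, $G_V$ acts faithfully on $V$, and $V$ is a point or is of general type.

The span of $V$ is a $\mathbb P^r$ with $r\le\deg V+\dim V-1\le\delta+2$. The stabilizer $\Lambda\supset G_V$ of $V$ in $\mathrm{PGL}_{r+1}$ embeds in $\operatorname{Bir}(V)$, so it is finite.

As a set, $V$ is cut out by forms $h$ of degree at most $\delta$. Therefore $\Lambda$ is cut out, in the open set $\mathrm{PGL}_{r+1}\subset\mathbb P^{(r+1)^2-1}$, by the equations $h(\lambda v)=0$ for $v\in V$. These have degree at most $\delta$ in $\lambda$. Bézout's inequality gives $|\Lambda|\le\delta^{(r+1)^2-1}$. So $|G|\le\delta|\Lambda|\le M$. ∎

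The comparison of the canonical map with (F1) goes back to Beauville [Be]; see also [Ca] and [CH]. Bounding automorphisms through a pluricanonical model is in the spirit of Andreotti [An].

## 3. Non-surjective Albanese maps

**Lemma 2.** *Let $X$ be a smooth threefold of general type whose Albanese map $a\colon X\to A$ is not surjective. Let $1\ne G\subset\operatorname{Aut}(X)$ act trivially on $A$ and on $H^0(K_X)$. Then $G$ acts faithfully on a smooth surface $S\subset X$ of general type, and trivially on $H^0(K_S)$. If $\dim a(X)=3$, then $a(S)$ is a translate of an abelian surface.*

*Proof.* Let $T\subset A$ be the group of translations preserving $a(X)$. Let $f\colon X\to A/T$ be the induced map, with image $W$. No nonzero translation preserves $W$. Also $\dim W\ge1$, since $a(X)$ generates $A$ and is different from $A$.

Every nonzero subsheaf of $f_*\omega_X$ has support $W$, whereas a summand $p^*\mathcal F\otimes Q$ in (F2) has $K$-invariant support. Hence $(f_*\omega_X)^-=0$. So $G$ acts trivially on $H^0(K_F)$ for a general fibre $F$ of $X\to W$.

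We claim that $G$ preserves each component of $F$. If $\dim F\le1$, this holds because each component carries a nonzero canonical form. If $\dim F=2$, let $X\to C\to W$ be the Stein factorization. The curve $W$ is not a translate of an elliptic curve, so $g(C)\ge2$. The group $G$ acts trivially on $H^0(K_C)\subset H^0(\Omega^1_X)$. By Riemann–Hurwitz it acts trivially on $C$, which proves the claim.

Thus $G$ acts faithfully on a component $S$ of $F$, and trivially on $H^0(K_S)$. As $G\ne1$, the component $S$ is neither a point nor a curve of genus at least $2$. So it is a surface, and $\dim W=1$. If $\dim a(X)=3$, then $\dim T=2$ and $a(S)$ is a coset of the identity component of $T$. ∎

## 4. Covers of abelian varieties

**Lemma 3.** *Let $a\colon X\to A$ be a generically finite surjection from a smooth $n$-fold of general type to an abelian variety. Let $G\subset\operatorname{Aut}(X)$ act over $A$, and trivially on $H^0(K_X)$.*

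1. *If $n=2$, then $|G|\le2$.*
2. *If $n=3$ and $a$ is the Albanese map, then $|G|\le4$.*

*Proof.* Put $k=\mathbb C(A)$ and $L=\mathbb C(X)$. Let $\tilde L/k$ be the Galois closure of $L/k$, with group $\Gamma$. For a prime divisor $D\subset A$, let $N_D\subset\Gamma$ be the normal subgroup generated by the inertia groups over $D$. Then
$$L_D=L\cap\tilde L^{N_D}$$
is the largest subextension of $L/k$ unramified over $D$. Call $D$ a *branch divisor* if $N_D\ne1$.

Let $T_D\subset H^0(\Omega_A^1)$ be the annihilator of the Lie algebra of the group of translations preserving $D$. It is nonzero. Say that a set of prime divisors *spans* if their spaces $T_D$ span $H^0(\Omega_A^1)$. Equivalently, no nonzero abelian subvariety preserves all of them.

**Step 1. Some set of at most $n$ branch divisors spans.**

Let $B$ be the sum of all branch divisors, and let $\bar X$ be the normalization of $A$ in $L$. The ramification divisor of $\bar X\to A$ represents $K_{\bar X}$ and is at most the pull-back of $B$. Since $X$ is of general type, $B$ is big. So $B$ is not pulled back from a quotient $A/K$ with $\dim K>0$. Hence the branch divisors span, and by linear algebra at most $n$ of them suffice.

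**Step 2. If $D_1,\dots,D_m$ span, then $(1-g)L\subset L_{D_1}+\dots+L_{D_m}$ for all $g\in G$.**

The trace pairing gives a $G$-equivariant isomorphism $a_*\mathcal O_X\cong(a_*\omega_X)^\vee$. Indeed, it does so where $a$ is finite, hence outside codimension two in $A$, and both sheaves are reflexive.

Dualizing (F2), we see that $(a_*\mathcal O_X)^-$ is also a direct sum of sheaves $p^*\mathcal F\otimes Q$, with $K\neq0$ and $Q$ torsion. Its generic fibre contains $(1-g)L$. So it suffices to show that the generic fibre of each summand lies in some $L_{D_i}$.

Choose $D_i$ not preserved by $K$. Then $D_i$ dominates $A/K$. Fix an isomorphism $Q^r\cong\mathcal O_A$, a generator $\tau$ of $Q$ at the generic point of $D_i$, and a nonempty affine open set $U\subset A/K$. The generic fibre of the summand is spanned over $k$ by the functions $x=s\tau$ with $s\in H^0(U,\mathcal F)$. Here $s$ is viewed as a section of $a^*Q^{-1}$ on $X_U=(pa)^{-1}(U)$.

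We have $x^r=s^r\tau^r$. The function $\tau^r\in k$ is a unit along $D_i$. The function $s^r$ is regular on $X_U$, which is proper over $U$, so $s^r$ is algebraic over $\mathbb C(A/K)$.

Adjoining to $k$ a root of a unit is unramified over $D_i$. So is adjoining an element algebraic over $\mathbb C(A/K)$, because $D_i$ dominates $A/K$. Hence $x\in L_{D_i}$.

**Step 3. The count.**

Let $\Sigma$ be the set of $k$-embeddings $L\to\tilde L$, and let $\iota\in\Sigma$ be the inclusion. The group $\Gamma$ acts on $\Sigma$ from the left, faithfully and transitively. The group $G$ acts freely from the right.

Let $D_1,\dots,D_m$ be any spanning set of branch divisors with $m\le n$. In the list $N_{D_1},\dots,N_{D_m}$, replace two groups by their intersection whenever it is nontrivial, and repeat. We end with nontrivial normal subgroups $N_1,\dots,N_l$, where $l\le m$, and each $N_{D_i}$ contains one of them. They intersect pairwise trivially, so they commute with one another.

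Choose any $\gamma_j\in N_j$ with $\gamma_j\iota\ne\iota$. This is possible because a normal subgroup fixing $\iota$ fixes all of $\Sigma$. Consider the formal sum
$$u=(1-\gamma_1)\cdots(1-\gamma_l)\,\iota\in\mathbb Z[\Sigma].$$
The factors commute, so $u$, viewed as a map $L\to\tilde L$, kills every $L_{D_i}$. By Step 2, $u\circ g=u$ as maps, for every $g\in G$. By Dedekind's linear independence of field embeddings, the same equality holds in $\mathbb Z[\Sigma]$.

So $G$ acts freely on the set of embeddings with positive coefficient in $u$. This set has at most $2^{l-1}$ elements.

- If $l\le2$, the coefficient of $\iota$ is positive, so $|G|\le2$. This proves (1).
- If $l=3$ and $\gamma_1\gamma_2\gamma_3\iota\ne\iota$, the coefficient of $\iota$ is again positive, so $|G|\le4$.

**Step 4. The remaining case of (2).**

Suppose $|G|>4$. By Step 3, no set of at most two branch divisors spans. Moreover, for every spanning triple we have $l=3$ and $N_j=N_{D_j}$, and $\gamma_1\gamma_2\gamma_3\iota=\iota$ for every choice of the $\gamma_j$. Fixing $\gamma_1,\gamma_2$ and varying $\gamma_3$ gives
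$$|N_3\iota|=2,\qquad N_3\iota\subset N_1N_2\iota. \tag{$*$}$$
The same holds with the indices permuted.

Fix one spanning triple. By $(*)$, the set
$$O=N_1N_2N_3\iota=N_1N_2\iota=\{\iota,\ \gamma_1\iota,\ \gamma_2\iota,\ \gamma_1\gamma_2\iota\}$$
has at most four elements. We show that $O=\Sigma$.

Since no two of the $D_j$ span, $H^0(\Omega_A^1)$ has a basis $v_1,v_2,v_3$ with $v_j\in T_{D_j}$. Let $D$ be any branch divisor. A nonzero vector of $T_D$ can replace one of the $v_j$ in this basis, so $D$ spans together with two of the $D_j$. Applying $(*)$ to that triple gives $N_D\iota\subset O$. As $N_D$ is normal,
$$N_DO=N_1N_2N_3N_D\iota\subset O.$$
Thus the normal subgroup $N$ generated by all the $N_D$ preserves $O$.

By purity of the branch locus, $L\cap\tilde L^N$ is the function field of an étale cover of $A$. This cover is an abelian variety through which $a$ factors. Since $a$ is the Albanese map, $L\cap\tilde L^N=k$. This says that $N$ is transitive on $\Sigma$. Hence $\Sigma=O$ and $|G|\le|\Sigma|\le4$, a contradiction. ∎

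## 5. Proof of Theorems A and B

The next lemma and its proof are essentially [JLZ, Proposition 2.6].

**Lemma 4.** *If $X$ is a smooth threefold of general type, every $g\in\operatorname{Aut}_{\mathbb Q}(X)$ acts trivially on the Albanese variety $A$.*

*Proof.* Since $g$ is trivial on $H^1$, it acts on $A$ by a translation. So it suffices to find a fixed point in $A$. We use induction on the Picard number.

If $K_X$ is nef, then $\chi(\mathcal O_X)\ne0$ by (F1). This is the holomorphic Lefschetz number of $g$, so $g$ has a fixed point.

Otherwise take a contraction $X\to X'$ as in (F3), with exceptional divisor $E$. Since $g$ fixes all curve classes, it preserves $E$ and descends to $X'$. If $E$ is a plane or a quadric, its image in $A$ is a point, and that point is fixed. In the blow-up case, $X'$ is smooth and has the same Albanese variety, and $H^*(X',\mathbb Q)\subset H^*(X,\mathbb Q)$. So induction applies. ∎

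Now let $G=\operatorname{Aut}_{\mathbb Q}(X)$ and let $a\colon X\to A$ be the Albanese map. By Hodge theory and Lemma 4, $G$ acts trivially on $H^0(K_X)$ and on $A$.

*Proof of Theorem A.* There are three cases.

- If $q(X)\le2$, then $X$ has a Gorenstein minimal model, and Lemma 1 gives $|G|\le M$.
- If $q(X)\ge3$ and $a$ is not surjective, Lemmas 2 and 1 give $|G|\le M$.
- If $q(X)\ge3$ and $a$ is surjective, then $q(X)=3$ and $a$ is generically finite. Lemma 3(2) gives $|G|\le4$. ∎

*Proof of Theorem B.* If $q(X)=3$, apply Lemma 3(2). If $q(X)\ge4$ and $G\neq1$, apply Lemma 3(1) to the map $S\to a(S)$ of Lemma 2. ∎

## 6. Complements

### 6.1. The group $\mathbb Z/4$ occurs

The following variant of the Ein–Lazarsfeld construction [EL] shows that the description of the group in the equality case of [JLZ, Theorems 1.3 and 1.4] must be corrected.

**Proposition 5.** *There is a smooth threefold $X$ of general type and maximal Albanese dimension with $\operatorname{Aut}_{\mathbb Q}(X)\cong\mathbb Z/4$.*

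*Proof.* Let $\Gamma=\mathbb Z/4\times\mathbb Z/2$ and $G=\mathbb Z/4\times0$. Put
$$\gamma_1=(0,1),\qquad\gamma_2=(1,1),\qquad\gamma_3=(2,1).$$
For $i=1,2,3$, take a connected $\Gamma$-cover $C_i\to E_i$ of an elliptic curve, branched at two points with monodromies $\gamma_i$ and $-\gamma_i$. It exists because the two handle loops can be sent to generators of $\Gamma$. Let $\Delta$ be the kernel of the sum map $\Gamma^3\to\Gamma$, and put
$$Z=(C_1\times C_2\times C_3)/\Delta .$$
The group $\Gamma=\Gamma^3/\Delta$ acts faithfully on $Z$, with quotient $E_1\times E_2\times E_3$.

The only nonzero element of $\Delta\cap\prod\langle\gamma_i\rangle$ is $(\gamma_1,2\gamma_2,\gamma_3)$. Hence $K_Z$ is ample, and the singularities of $Z$ are points of type $\frac12(1,1,1)$. They are the images of the triples of ramification points. Each is fixed by $\langle\gamma_1,\gamma_2,\gamma_3\rangle=\Gamma$.

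Blowing up these points gives a smooth threefold $X$ of general type and maximal Albanese dimension. Its rational cohomology is spanned by $H^*(Z,\mathbb Q)$, the classes of the exceptional planes, and the classes of lines in them. The last two kinds of classes are $\Gamma$-invariant.

By the Künneth formula,
$$H^*(Z,\mathbb C)=\bigoplus_{\chi}H^*(C_1)_\chi\otimes H^*(C_2)_\chi\otimes H^*(C_3)_\chi ,$$
where $\chi$ runs over the characters of $\Gamma$. If $\chi\ne1$ and $\chi(\gamma_i)=1$, then $H^*(C_i)_\chi=0$, because $\Gamma$ acts by translations on the elliptic curve $C_i/\langle\gamma_i\rangle$.

Write $\chi(x,y)=\alpha^x\beta^y$, and suppose that $\chi(\gamma_i)\ne1$ for all $i$. The conditions for $i=1,3,2$ give successively $\beta=-1$, $\alpha^2=1$ and $\alpha=1$. So every character occurring in $H^*(Z,\mathbb C)$ is trivial on $G$. Thus $G\subset\operatorname{Aut}_{\mathbb Q}(X)$, and equality holds by Theorem B. ∎

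### 6.2. The bounds of [JLZ, Theorem 1.4]

That theorem allows canonical singularities and concerns the group $G$ of automorphisms acting trivially on $H^*(\mathcal O_X)$ and on $A$. After an equivariant resolution, $X$ is smooth and $G$ fixes all holomorphic forms.

Lemmas 1–3 then bound $|G|$ whenever $q\ge3$, or $a$ is not surjective, or $X$ has a Gorenstein minimal model. In maximal Albanese dimension they give $|G|\le4$, with equality only if $q=3$. Just one case of that theorem remains.

**Proposition 6.** *In this setting, if $a$ maps $X$ onto a simple abelian surface $A$, then $|G|\le24$.*

We use the following classical facts about a relatively minimal fibration $h$ of genus $g\ge2$ from a surface to a curve. Write $K_h$ for the relative canonical divisor and $\mathcal V=h_*\mathcal O(K_h)$. Then $K_h$ and $\mathcal V$ are nef (Arakelov; Fujita [Fu]). For every nonzero subbundle $\mathcal V'\subset\mathcal V$,
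$$(2g-2)\frac{\deg\mathcal V'}{\operatorname{rk}\mathcal V'}\le K_h^2\le12\deg\mathcal V. \tag{$**$}$$
The first inequality is due to Xiao [X, proof of Theorem 2]. The second follows from Noether's formula. Restricting to a curve in order to use Xiao's work is an idea of [JLZ].

*Proof.* Assume $G\neq1$, and let $X\to S\to A$ be the Stein factorization. The group $G$ fixes the $2$-forms on an equivariant resolution of $S$. Since $A$ is simple, (F2) and the duality in Step 2 of Lemma 3, applied to that resolution, show that $(a_*\mathcal O_X)^-$ is a sum of torsion line bundles $Q$.

For such a $Q$, the bundle $a^*Q^{-1}$ has a nonzero section, so it is trivial, and hence $Q$ is trivial. This would give a non-invariant global function on $X$. So $(a_*\mathcal O_X)^-=0$, and $G$ acts trivially on $S$.

Let $B\subset A$ be a general very ample curve. Its preimages $B'\subset S$ and $Y\subset X$ are smooth and connected. Write $h\colon Y\to B'$ and $\pi\colon B'\to B$, and let $R$ be the ramification divisor of $\pi$.

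Split $\mathcal V=h_*\omega_{Y/B'}$ into its invariant and non-invariant parts $\mathcal V^+$ and $\mathcal V^-$. Their ranks are $g'$ and $g-g'>0$, where $g$ is the genus of a general fibre and $g'$ is the genus of its quotient by $G$.

By (F2), the bundle $(a_*\omega_X)^-|_B=\pi_*(\mathcal V^-(R))$ has degree zero. That is,
$$\deg\mathcal V^-+\tfrac12(g-g')\deg R=0 .$$
Since $\mathcal V^-$ is nef, $R=0$ and $\deg\mathcal V^+=\deg\mathcal V$.

Now $\omega_{Y/B'}=\omega_X|_Y$ is big, so $K_h^2>0$ on the relatively minimal model. By $(**)$, $\deg\mathcal V^+>0$, so $g'\ge1$. Taking $\mathcal V'=\mathcal V^+$ in $(**)$ gives $g-1\le6g'$.

If $g'=1$, Riemann–Hurwitz gives $|G|\le4(g-1)\le24$. If $g'\ge2$, it gives $|G|\le(g-1)/(g'-1)\le12$. ∎
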